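\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\bB}{\mathbb B}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bL}{\mathbb L}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\mb}{\mathfrak b}
\newcommand{\Nik}{\bN_{\vec r,d}(\vec\beta,\vec L)}
\newcommand{\step}[1]{\par\smallskip$\mathbf{#1^0.}$\ }

\title{Adaptation over anisotropic classes in the convolution structure density model: a short proof}
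\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lepski and Willer bounded the $\bL_p$-risk of a pointwise selection rule over anisotropic Nikol'skii classes in the convolution structure density model. We give a short, self-contained proof of their bounds, for the same estimator. We estimate the average of the oracle error over sets of a given measure. The bounded and unbounded cases, in all zones, then reduce to the integral of one function made of two powers. The argument also removes the logarithmic price for anisotropy in the tail zone, whose necessity had been left as a question. Two details of the original statement need correction: the uniformity in large radii in part of the sparse zone, and the case where the smoothness equals the order of the kernel. We show that both corrections are necessary.
\end{abstract}

\section{Introduction}

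Let $Z_1,\ldots,Z_n$ be independent random vectors in $\bR^d$, each with probability density
\begin{equation}\label{model}
\mathfrak p=(1-\alpha)f+\alpha[f\star g].
\end{equation}
The number $\alpha\in[0,1]$ and the function $g\in\bL_1(\bR^d)$ are given, and the target $f$ may change sign. We write $\bB_{s,d}(R)$ for the ball of radius $R$ in $\bL_s(\bR^d)$, $\nu_d$ for Lebesgue measure, and $\check\phi(\xi)=\int\phi(x)e^{-i\langle x,\xi\rangle}\rd x$. The set $\bF_g(R)$ consists of the $f\in\bB_{1,d}(R)$ for which \eqref{model} is a probability density, and $\bF_{g,\infty}(R,Q)$ is its subset where $\|\mathfrak p\|_\infty\le Q$. Throughout, $1<p<\infty$, and an estimator $\widehat f$ has risk
\[
\cR_n^{(p)}[\widehat f;f]=\big(\bE_f\|\widehat f-f\|_p^p\big)^{1/p}.
\]

\subsection{Adaptive estimation}

One looks for a single estimator whose maximal risk is of minimax order, or nearly so, on every class of a given scale. \citet{LW2} treat the scales
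\[
\Nik\cap\bF_g(R)\cap\bB_{\infty,d}(Q)\qquad\text{and}\qquad\Nik\cap\bF_{g,\infty}(R,Q),
\]
where $\Nik$ is an anisotropic Nikol'skii class. Their main result is a pair of risk bounds, Theorems 3 and 4 of that paper, for the selection rule of \citet{LW1}. We call these two preprints Part II and Part I, and all our comparisons refer to them. They were published together as \citet{LW3}.

Our aim is a short proof of these bounds. It uses no result of either part. Besides the inequalities of H\"older and Young and basic Fourier analysis, it needs only the Hardy--Littlewood theorem: the maximal operator on $\bR$ is bounded on $\bL_s(\bR)$ for $1<s\le\infty$ \citep[Chapter I]{Stein}.

\subsection{Historical notes}

\paragraph{\textsf{Direct case,} $\alpha=0$.}
The dense and sparse zones appear in \citet{DJKP}, and the tail zone in \citet{JL}. Pointwise selection for anisotropic and inhomogeneous smoothness originates in \citet{KLP}, in white noise. \citet{GL} covered all zones for bounded densities on $\bR^d$.

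\paragraph{\textsf{Intermediate and deconvolution cases,} $\alpha\in(0,1]$.}
Partial contamination was introduced by \citet{Hesse}. When all the norm indices of the class equal $p$, adaptive estimators are due to \citet{CL} and \citet{Reb} for $\alpha=1$, and to \citet{Lep18} for $\alpha<1$. For general indices we know of no proof other than that of Lepski and Willer. It passes through three successive theorems in Part I. Part II then checks, case by case, three families of bandwidths against several cut-off levels, and invokes embedding theorems for Nikol'skii spaces.

\paragraph{\textsf{Origin of the tools.}}
From \citet{KLP}, \citet{GL} and Part I we keep the comparison argument behind the oracle inequality, the control of the bias by maximal functions of directional biases, and the idea of letting the bandwidth vary with the level of the error. Our family \eqref{band} is a reparametrization of two of the families of Part II. The functional \eqref{avg} is the classical averaged rearrangement \citep[Chapter 2]{BS}. Balancing directional estimates of rearrangements is a known method in embedding theory; see \citet{Kol} and \citet{PL}. The telescoping series in Section \ref{sec:bias} and the dyadic decomposition in Section \ref{sec:approx} are standard devices of the theory of function spaces; cf.\ \citet{Nik}.

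What we add is the use of \eqref{avg} for the oracle error, one cut-off rule valid in all cases (Lemma \ref{lem:band}), an interpolation with $\bL_1$ in the tail, and a shorter route to the oracle inequality.

\subsection{Rates and lower bounds for the minimax $\bL_p$-risk}\label{sec:rates}

Let $\vec\mu\in(0,\infty)^d$ be the degree of ill-posedness in Assumption \ref{ass:g} below. Put $m_j=\mu_j$ if $\alpha=1$, and $m_j=0$ if $\alpha<1$. For $\vec\beta,\vec L\in(0,\infty)^d$ and $\vec r\in[1,\infty]^d$ set
\begin{gather*}
\frac1{\beta(\alpha)}=\sum_{j=1}^d\frac{1+2m_j}{\beta_j},\qquad
\frac1{\omega(\alpha)}=\sum_{j=1}^d\frac{1+2m_j}{\beta_jr_j},\qquad
L(\alpha)=\prod_{j=1}^dL_j^{(1+2m_j)/\beta_j},\\
\tau(s)=1-\frac1{\omega(0)}+\frac1{s\beta(0)},\qquad
\delta_n=L(\alpha)\frac{\ln n}{n},\qquad p^*=p\vee\max_jr_j .
\end{gather*}
Thus $\beta(0)$, $\omega(0)$ and $L(0)$ are computed with all $m_j=0$. For $q\in[p,\infty]$ we abbreviate
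\[
b=2+1/\beta(\alpha),\qquad w=1/\omega(\alpha),\qquad \gamma_q=\max\{\beta(0)\tau(\infty),\,-1/q\}.
\]
Since $\beta(0)\tau(\infty)+1/q=\beta(0)\tau(q)$, the maximum is its first term if $\tau(q)>0$ and its second term otherwise. With $b/0=\infty$, define
\begin{equation}\label{rho}
\rho_q=\begin{cases}
\dfrac{1-1/p}{b-w-1},& p<b/(1+w)\quad\text{(\textsf{tail zone})};\\[3mm]
1/b,& b/(1+w)\le p<b/w\quad\text{(\textsf{dense zone})};\\[1mm]
\dfrac{\gamma_q+1/p}{b\gamma_q+w},& p\ge b/w\quad\text{(\textsf{sparse zone})}.
\end{cases}
\end{equation}
Part II uses the quantities $\varkappa_\alpha(s)=b\,\omega(\alpha)-s$ and $z(\alpha)=b\,\omega(\alpha)\beta(0)\tau(\infty)+1$. In those terms the last line of \eqref{rho} is $\tau(p)\omega(\alpha)\beta(0)/z(\alpha)$ if $\tau(q)>0$. If $\tau(q)\le0$ it is $\omega(\alpha)(1-q/p)/\varkappa_\alpha(q)$, which becomes $\omega(\alpha)/p$ for $q=\infty$. Hence the exponents $\rho(\alpha)$ and $\varrho(\alpha)$ of Part II are $\rho_\infty$ and $\rho_{p^*}$. Finally, put
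\[
\Lambda_q=\begin{cases}L(0)^{\beta(0)},&\tau(q)>0;\\1,&\tau(q)\le0,\end{cases}
\qquad\quad
\cL_q=\begin{cases}\Lambda_q^{1-b\rho_q},&p>b/w;\\1,&p\le b/w.\end{cases}
\]

Under additional regularity conditions on $g$, lower bounds were obtained by \citet{LW0}; see Theorem 2 of Part II. For bounded $f$ the minimax risk is asymptotically at least $c(L(\alpha)/n)^{\rho_\infty}$ in the tail and dense zones. It is at least $c\,\cL_\infty\delta_n^{\rho_\infty}$ in the sparse zone when $\tau(\infty)>0$. Here $c>0$ does not depend on $\vec L\in[L_0,\infty)^d$. We use these facts only in the discussion of the results.

\subsection{Assumption on the function $g$}

The two cases of the hypothesis of Part II can be written as one.

\begin{assumption}\label{ass:g}
For some $\Upsilon>0$ and all $\xi\in\bR^d$, $\;|1-\alpha+\alpha\check g(\xi)|\ge\Upsilon\prod_{j=1}^d(1+\xi_j^2)^{-m_j/2}$.
\end{assumption}

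\section{Adaptive estimation over the scale of anisotropic Nikol'skii classes}

\subsection{Pointwise selection rule}

Operations and inequalities between vectors act coordinatewise. Let $\cH=\{e^k:k\in\bZ\}$, and let $\bH$ be either $\cH^d$ or its diagonal $\cH^d_{\rm isotr}$. For $h\in(0,\infty)^d$ put $V_h=\prod_jh_j$ and $K_h=V_h^{-1}K(\cdot/h)$, with the kernel $K$ and the constant $\mathbf k_1$ of Section \ref{sec:kernel}. Define $M_h$ by
\[
\check M_h(\xi)=\check K(h\xi)\big/\big(1-\alpha+\alpha\check g(-\xi)\big),
\]
so that $K_h(y)=(1-\alpha)M_h(y)+\alpha\int g(z-y)M_h(z)\rd z$. Set $M_\infty=1\vee[(2\pi)^{-d}\Upsilon^{-1}\mathbf k_1]$ and
\begin{gather*}
A_h=\frac{M_\infty}{\prod_jh_j(h_j\wedge1)^{m_j}},\qquad
\lambda_h=4\ln M_\infty+6\ln n+(8p+26)\sum_{j}(1+m_j)|\ln h_j|,\\
\widehat f_h(x)=\frac1n\sum_{i=1}^nM_h(Z_i-x),\qquad
\widehat\sigma_h^2(x)=\frac1n\sum_{i=1}^nM_h^2(Z_i-x),\qquad
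\widehat U_h=\widehat\sigma_h\sqrt{\frac{2\lambda_h}n}+\frac{4A_h\lambda_h}{3n}.
\end{gather*}
For $h\in\bH$ the criterion of Lepski and Willer is $\widehat J_h=\widehat\cR_h+8\widehat U_h^*$, where
\[
\widehat\cR_h=\sup_{\eta\in\bH}\Big[|\widehat f_{h\vee\eta}-\widehat f_\eta|-4\widehat U_{h\vee\eta}-4\widehat U_\eta\Big]_+,\qquad
\widehat U^*_h=\sup_{\eta\in\bH,\ \eta\ge h}\widehat U_\eta .
\]
Their rule minimizes $\widehat J_h(x)$ at each $x$. As $\bH$ is infinite, we admit any measurable choice $\mathbf h(x)\in\bH$ with
\begin{equation}\label{rule}
\widehat J_{\mathbf h(x)}(x)\le\inf_{h\in\bH}\widehat J_h(x)+n^{-1}e^{-|x|}.
\end{equation}
Such a choice always exists, and exact minimizers are included. The estimator is $\widehat f_{\mathbf h,\bH}(x)=\widehat f_{\mathbf h(x)}(x)$.

\subsection{Anisotropic Nikol'skii classes}

Let $\Delta_{u,j}\phi(x)=\phi(x+u\mathbf e_j)-\phi(x)$, where $\mathbf e_j$ is the $j$th coordinate vector.

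\begin{definition}\label{def:nik}
The class $\Nik$ consists of the functions $f$ such that, for each $j$, $\|f\|_{r_j}\le L_j$ and, for some integer $k_j>\beta_j$,
\begin{equation}\label{nik}
\|\Delta_{u,j}^{k_j}f\|_{r_j}\le L_j|u|^{\beta_j},\qquad u\in\bR.
\end{equation}
\end{definition}

Each theorem below holds in both of the following settings.
\begin{itemize}
\item[(A)] $\bH=\cH^d$ and $\vec r\in(1,\infty]^d$.
\item[(I)] $\bH=\cH^d_{\rm isotr}$, $\vec r\in[1,\infty]^d$, and $\beta_j,r_j,L_j$ do not depend on $j$.
\end{itemize}

\subsection{Construction of kernel $K$}\label{sec:kernel}

Fix an integer $\ell\ge1$ and a continuous, compactly supported $\cK:\bR\to\bR$ with integral one. Put $\cK_\ell(y)=\sum_{i=1}^\ell\binom\ell i(-1)^{i+1}i^{-1}\cK(y/i)$.

\begin{assumption}\label{ass:K}
$K(x)=\prod_j\cK_\ell(x_j)$ and, for some finite $\mathbf k_1,\mathbf k_2$,
\[
\int|\check K(\xi)|\prod_j(1+\xi_j^2)^{m_j/2}\rd\xi\le\mathbf k_1,\qquad
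\int|\check K(\xi)|^2\prod_j(1+\xi_j^2)^{m_j}\rd\xi\le\mathbf k_2^2 .
\]
\end{assumption}

\begin{assumption}\label{ass:beta}
$\vec\beta\in(0,\ell]^d$. If $\beta_j=\ell$, then either $\int y^\ell\cK(y)\rd y=0$, or \eqref{nik} is imposed with $k_j=\ell$.
\end{assumption}

\subsection{Main results}

Let $\mb_n=(\ln n)^{1/p}$ if $p=b/(1+w)$ or $p=b/w$, and $\mb_n=1$ in all other cases.

\subsubsection{\textsf{Bounded case}}

\begin{theorem}\label{th:b}
Let $\alpha\in[0,1]$, $p\in(1,\infty)$ and $Q,R,L_0>0$. Let Assumptions \ref{ass:g}--\ref{ass:beta} hold, in setting {\rm(A)} or {\rm(I)}. There is $C<\infty$ such that, for every $\vec L\in[L_0,\infty)^d$,
\[
\limsup_{n\to\infty}\ \sup_{f\in\Nik\cap\bF_g(R)\cap\bB_{\infty,d}(Q)}\mb_n^{-1}\delta_n^{-\rho_\infty}\,\cR_n^{(p)}[\widehat f_{\mathbf h,\bH};f]\le C\cL_\infty .
\]
\end{theorem}

This differs from Theorem 3 of Part II in three respects.

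\step1 In setting (A), Part II has the factor $(\ln n)^{d-1}$ in the tail zone, and $(\ln n)^{1/p}\vee(\ln n)^{d-1}$ on its boundary. Remark $4^0$ there quotes the first factor as $(\ln n)^{(d-1)/p}$ and asks whether anisotropy forces it. Theorem \ref{th:b} shows that it does not.

\step2 We have $\cL_\infty=1$ unless both $p>b/w$ and $\tau(\infty)>0$. In that subzone $\cL_\infty$ is a positive power of $L(0)$. Part II omits it, but the lower bound recalled in Section \ref{sec:rates} contains the same factor, so it is needed for uniformity in large $\vec L$. On a set $[L_0,L_\infty]^d$, which is the hypothesis of Propositions 1 and 2 of Part II, it is absorbed in $C$.

\step3 The proviso on $\beta_j=\ell$ is not stated in Part II, although the proof of Proposition 3 there uses \eqref{nik} with $k_j=\ell$. Section \ref{sec:example} shows that the theorem is false without it. For $\vec\beta\in(0,\ell)^d$ the proviso is void.

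\subsubsection{\textsf{Unbounded case, $\alpha=1$}}

As in Part II, $\mathcal P_{p,\vec\mu}$ is the set of pairs $(\vec\beta,\vec r)$ for which at least one of the inequalities $p<b/w$, $\tau(p)>0$, $p^*>p$ holds.

\begin{theorem}\label{th:u}
Let $\alpha=1$, $p>1\vee(\min_j\mu_j)^{-1}$, $(\vec\beta,\vec r)\in\mathcal P_{p,\vec\mu}$, $Q,R>0$ and $0<L_0\le L_\infty<\infty$. Let Assumptions \ref{ass:g}--\ref{ass:beta} hold, in setting {\rm(A)} or {\rm(I)}. There is $C<\infty$ such that, for every $\vec L\in[L_0,L_\infty]^d$,
\[
\limsup_{n\to\infty}\ \sup_{f\in\Nik\cap\bF_{g,\infty}(R,Q)}\mb_n^{-1}\delta_n^{-\rho_{p^*}}\,\cR_n^{(p)}[\widehat f_{\mathbf h,\bH};f]\le C .
\]
\end{theorem}

This is Theorem 4 of Part II, with the improvement in $\mathbf{1^0}$ and the proviso in $\mathbf{3^0}$. It also covers isotropic classes with $r_j=1$.

\subsubsection{\textsf{Open problems}}

We do not settle whether $\mb_n$ is needed on the two boundaries, or whether the logarithm in $\delta_n$ can be removed throughout the tail and dense zones. Anisotropic classes with some $r_j=1$ are not treated either.

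\section{Proof of Theorems \ref{th:b} and \ref{th:u}}

Constants $C$ may change from line to line. They never depend on $n$, $f$, $\vec L$, a bandwidth, or the variable $t$ below. The threshold implicit in ``$n$ large'' may depend on $\vec L$, but not on $f$. Dividing $\vec L$ by $L_0\wedge1$ enlarges the class and changes the bounds by a constant factor, so we assume that all $L_j\ge1$. In setting (I) all bandwidths have equal coordinates.

\subsection{Main concepts and proof outline}

Both theorems follow from one statement. Suppose that $q\in(p,\infty]$, $D>0$ and $f$ satisfy
\begin{equation}\label{hyp}
\begin{gathered}
r_j\le q\ \text{ and }\ m_j\ge1/q\ \text{ for all }j;\\
f\in\Nik\cap\bF_{g,\infty}(R,D);\qquad \|f\|_q\le D\ \text{ if }\tau(q)\le0.
\end{gathered}
\end{equation}
We shall prove that, for $n$ large,
\begin{equation}\label{goal}
\cR_n^{(p)}[\widehat f_{\mathbf h,\bH};f]\le C\,\mb_n\,\cL_q\,\delta_n^{\rho_q}.
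\end{equation}
Condition \eqref{hyp} is in force in all the auxiliary statements.

\paragraph{\textsf{The oracle error.}}
For $a\ge0$ and $h\in[0,\infty)^d$ define the commuting operators
\[
T_{j,a}\phi(x)=\int\cK_\ell(y)\phi(x+ay\mathbf e_j)\rd y,\qquad S_h=T_{1,h_1}\cdots T_{d,h_d}.
\]
Then $S_0$ is the identity, and $\bE_f\widehat f_h=S_hf$ by the equation for $M_h$. For $h\in(0,\infty)^d$ let $\bar h$ be the least element of $\cH^d$ with $\bar h\ge h$. Put $\sigma_h^2=\bE_f\widehat\sigma_h^2$ and
\begin{gather*}
U_h=\sigma_h\sqrt{\lambda_h/n}+A_h\lambda_h/n,\qquad U_h^*=\sup_{\eta\in\bH,\ \eta\ge h}U_\eta,\\
B_h\phi=\sup_{\eta\in\bH\cup\{0\}}|S_{\bar h\vee\eta}\phi-S_\eta\phi|,\qquad
\Phi=\inf_{h\in\bH}\big(B_hf+U_h^*\big).
\end{gather*}
Since $B_h=B_{\bar h}$ and $U^*_h=U^*_{\bar h}$, the bound $\Phi\le B_hf+U^*_h$ also holds off the grid.

\paragraph{\textsf{Averages over sets of measure $t$.}}
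For $t>0$ let
\begin{equation}\label{avg}
[\phi]_t=\sup_{E:\ \nu_d(E)=t}\ \frac1t\int_E|\phi|.
\end{equation}
This functional is monotone in $|\phi|$ and countably subadditive. Moreover,
\begin{equation}\label{avg2}
[\phi]_t\le t^{-1/s}\|\phi\|_s\quad(1\le s\le\infty),\qquad\quad\|\phi\|_p^p\le\int_0^\infty[\phi]_t^p\rd t .
\end{equation}
The first bound is H\"older's inequality. The second follows by comparing distribution functions, because $\nu_d(|\phi|>u)>t$ implies $[\phi]_t>u$.

We shall show that $[\Phi]_t\le Cv(t)$ on an interval $[t_0,t_1]$, for an explicit function $v$. The rest of the integral in \eqref{avg2} will be controlled by the two endpoints.

\subsection{Special set of bandwidths}

The two terms of $U_h$ are governed by
\[
F^2(h)=\frac{\ln n}{n\prod_jh_j^{1+2m_j}},\qquad G(h)=\frac{\ln n}{n\prod_jh_j^{1+m_j}} .
\]
On a set of measure $t$, the bias in direction $j$ will have average at most of order $L_jh_j^{\beta_j}t^{-1/r_j}$. For the first term of $U_h$ the order will be $F(h)(1\vee t)^{-1/2}$. We make these $d+1$ quantities equal by taking
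\begin{equation}\label{band}
v(t)=\Big(\frac{\delta_n}{t^w(1\vee t)}\Big)^{1/b},\qquad h_j(t)=\big(v(t)\,t^{1/r_j}/L_j\big)^{1/\beta_j}.
\end{equation}
Indeed, $\prod_jh_j(t)^{1+2m_j}=v(t)^{b-2}t^w/L(\alpha)$, so that
\begin{equation}\label{balance}
L_jh_j(t)^{\beta_j}t^{-1/r_j}=v(t)=F(h(t))(1\vee t)^{-1/2}.
\end{equation}

Write $\gamma=\gamma_q$, $\Lambda=\Lambda_q$ and $a_j=(\gamma+1/r_j)/\beta_j$. Since $\gamma\ge-1/q$ we have $a_j\ge0$, and since $\gamma\ge\beta(0)\tau(\infty)$ we have $\sum_ja_j\ge1$. Therefore
\[
b\gamma+w=2\gamma+\sum_j(1+2m_j)a_j\ge-2/q+(1+2/q)=1 .
\]
Also $b-w-1\ge1$, because $r_j\ge1$. Define
\[
t_0=(\delta_n\Lambda^{-b})^{1/(b\gamma+w)},\qquad t_1=\delta_n^{-1/(b-w-1)},\qquad v_0=v(t_0),\qquad v_1=v(t_1).
\]
Then $t_0\to0$ and $t_1\to\infty$. For $n$ large, $t_1\le n$ and
\begin{equation}\label{cut}
v(t)\le\Lambda t^\gamma\ \text{ on }[t_0,1],\qquad v(t)\le1/t\ \text{ on }[1,t_1],
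\end{equation}
with equality at $t_0$ and at $t_1$ respectively.

\begin{lemma}\label{lem:band}
Let $n$ be large and $t\in[t_0,t_1]$. Then $h(t)\in(0,1]^d$, $G(h(t))\le v(t)$ and $1/n\le V_{h(t)}\le t$. If $\tau(q)>0$, then $V_{h(t_0)}=t_0$.
\end{lemma}

\begin{proof}
Write $h=h(t)$ and $v=v(t)$, and note that $G=F^2\prod_jh_j^{m_j}$.

If $t\ge1$, then $vt^{1/r_j}\le vt\le1$. Hence all $h_j\le1$, so $V_h\le t$ and $G\le F^2=v^2t\le v$.

Let $t\le1$. By \eqref{band} and \eqref{cut},
\[
(V_h/t)^{\beta(0)}=v\,L(0)^{-\beta(0)}\,t^{-\beta(0)\tau(\infty)}\le v\,\Lambda^{-1}t^{-\gamma}\le1,
\]
with equalities if $\tau(q)>0$ and $t=t_0$. Next, $vt^{1/q}\le1$ on $[t_0,1]$. Indeed, this function is monotone, and its value $\delta_n^{1/b}$ at $1$ tends to zero. Its value $\Lambda t_0^{\gamma+1/q}$ at $t_0$ equals one if $\tau(q)\le0$ and tends to zero otherwise. Now $r_j\le q$ gives $h_j\le1$, and $m_j\ge1/q$ gives
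\[
G\le v^2V_h^{1/q}\le v^2t^{1/q}\le v .
\]

In both cases $G\le v\le F$, so $\ln n/(nV_h)=G^2/F^2\le1$.
\end{proof}

\subsection{Auxiliary statements}

The next three bounds are established in Section \ref{sec:props}.

\begin{proposition}\label{pr:oracle}
For $n\ge3$, $\;\cR_n^{(p)}[\widehat f_{\mathbf h,\bH};f]\le81\|\Phi\|_p+Cn^{-1/2}$.
\end{proposition}

\begin{proposition}\label{pr:var}
Let $n\ge3$, $h\in(0,1]^d$ and $V_h\ge1/n$. For all $y\ge1$ and $t>0$,
\[
[U^*_{yh}]_t\le Cy^{-1/4}\big\{F(h)(1\vee t)^{-1/2}+G(h)\big\}.
\]
\end{proposition}

\begin{proposition}\label{pr:bias}
Let $h\in(0,\infty)^d$ and $t>0$.
\begin{itemize}
\item[\rm(i)] For each fixed $\theta\in(0,1]$, $\;[B_hf]_t\le Ct^{\theta-1}\sum_j\big(L_jh_j^{\beta_j}t^{-1/r_j}\big)^\theta$.
\item[\rm(ii)] For every $\phi\in\bL_q(\bR^d)$, $\;[B_h\phi]_t\le Ct^{-1/q}\|\phi\|_q$.
\item[\rm(iii)] If $\tau(q)>0$ and $v>0$ satisfies $L_jh_j^{\beta_j}=vV_h^{1/r_j}$ for all $j$, then $[B_hf]_t\le Cv\{1+(V_h/t)^{1/q}\}$.
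\end{itemize}
\end{proposition}

\subsection{Proof of the bound \eqref{goal}}

By Lemma \ref{lem:band}, Proposition \ref{pr:var} applies to $h(t)$ for every $t\in[t_0,t_1]$.

\step1 Let $t_0\le t\le t_1$, and take $h=h(t)$. Proposition \ref{pr:var} with $y=1$, Proposition \ref{pr:bias}(i) with $\theta=1$, and \eqref{balance} give
\[
[\Phi]_t\le Cv(t).
\]

\step2 Let $t<t_0$, and take $h=h(t_0)$. Proposition \ref{pr:var} gives $[U_h^*]_t\le Cv_0$. If $\tau(q)\le0$, then $\|f\|_q\le D=Dv_0t_0^{1/q}$ and we use Proposition \ref{pr:bias}(ii). If $\tau(q)>0$, then $V_h=t_0$ and we use Proposition \ref{pr:bias}(iii) with $v=v_0$. Either way,
\[
[\Phi]_t\le Cv_0(t_0/t)^{1/q}.
\]

\step3 Let $t=yt_1$ with $y>1$, and take $h=y^4h(t_1)$. Proposition \ref{pr:var} gives $[U_h^*]_t\le Cv_1/y$. Further, $1/t=v_1/y$ and $L_jh_j^{\beta_j}t^{-1/r_j}\le y^{4\ell}v_1$. By Proposition \ref{pr:bias}(i), $[B_hf]_t\le Cv_1y^{-1+\theta(1+4\ell)}$. The choice $\theta=(1-1/p)/(2+8\ell)$ yields
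\[
[\Phi]_t^p\le Cv_1^p(t_1/t)^{(p+1)/2}.
\]

\step4 Put $\psi(t)=v(t)t^{1/p}$. Since $1<p<q$, the three bounds and \eqref{avg2} give
\[
\|\Phi\|_p^p\le C\Big\{\psi^p(t_0)+\int_{t_0}^{t_1}\psi^p(t)\,\frac{{\rm d}t}t+\psi^p(t_1)\Big\}.
\]
The function $\psi$ is proportional to $t^{1/p-w/b}$ on $[t_0,1]$ and to $t^{1/p-(1+w)/b}$ on $[1,t_1]$. An interval with nonzero exponent contributes at most $C\max\psi^p$ to the integral. An interval with zero exponent contributes at most $\ln n\cdot\max\psi^p$, because $1/n\le t_0<t_1\le n$. Hence $\|\Phi\|_p\le C\mb_n\max_{[t_0,t_1]}\psi$. The signs of the two exponents show that this maximum is
\begin{alignat*}{2}
\psi(t_1)&=t_1^{1/p-1}&\qquad&\text{in the tail zone},\\
\psi(1)&=\delta_n^{1/b}&&\text{in the dense zone},\\
\psi(t_0)&=\Lambda t_0^{\gamma+1/p}&&\text{in the sparse zone}.
\end{alignat*}
In each zone it equals $\cL_q\delta_n^{\rho_q}$. It is also at least $\psi(1)\ge n^{-1/2}$, so \eqref{goal} follows from Proposition \ref{pr:oracle}.\qed

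\subsection{Proof of Theorem \ref{th:b}}

Condition \eqref{hyp} holds with $q=\infty$ and $D=Q(1+\|g\|_1)$. Apply \eqref{goal}.\qed

\subsection{Proof of Theorem \ref{th:u}}

Here $\cL_q\le C$, and $m_j\ge1/q$ for every $q\ge p$. If $p^*>p$, then $\|f\|_{p^*}\le L_\infty$ by Definition \ref{def:nik}. So \eqref{hyp} holds with $q=p^*$ and $D=Q\vee L_\infty$, and \eqref{goal} applies.

If $p^*=p$, then $\tau(p)>0$ or $p<b/w$. The second inequality implies the first, because $r_j\le p$ and $\mu_j>1/p$ give
\[
2>\sum_j\frac{1+2\mu_j}{\beta_j}\Big(\frac p{r_j}-1\Big)\ge(p+2)\big(1-\tau(p)\big).
\]
Hence we can choose $q>p$ with $\tau(q)>0$. Then \eqref{hyp} holds with $D=Q$, and $\rho_q=\rho_{p^*}$. Apply \eqref{goal} once more.\qed

\section{Proofs of Propositions \ref{pr:oracle}, \ref{pr:var} and \ref{pr:bias}}\label{sec:props}

We need two elementary lemmas, which are proved in the Appendix. Write $D_{j,a}=T_{j,a}-I$.

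\begin{lemma}\label{lem:dev}
Let $X_1,\ldots,X_n$ be i.i.d.\ with $|X_1|\le1$ and $\bE X_1^2\le s^2$, where $0\le s\le1$. Let $\bar X$ be their mean, $\lambda\ge2$ and $\epsilon=\sqrt{\lambda/n}$. Then, with $C$ depending only on $p$,
\[
\bE\big[|\bar X-\bE X_1|-\epsilon(s+\epsilon)\big]_+^p\le Cn^{1-p/2}s^2e^{-\lambda/4}.
\]
\end{lemma}

\begin{lemma}\label{lem:approx}
For all $a>0$ and all $j$, $\;\|D_{j,a}f\|_{r_j}\le CL_ja^{\beta_j}$.
\end{lemma}

Note also that $1+\xi_j^2/h_j^2\le(1+\xi_j^2)(h_j\wedge1)^{-2}$. Under Assumptions \ref{ass:g} and \ref{ass:K}, Fourier inversion and Plancherel's identity therefore give $\|M_h\|_\infty\le A_h$ and $\|M_h\|_2^2\le CV_hA_h^2$. Since $\sigma_h^2(x)=\int M_h^2(z-x)\mathfrak p(z)\rd z$, and $\mathfrak p$ is a density bounded by $D$,
\begin{equation}\label{sigma}
\|\sigma_h\|_2^2+\|\sigma_h\|_\infty^2\le CV_hA_h^2 .
\end{equation}

\subsection{Proof of Proposition \ref{pr:oracle}}

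\step1 Fix $x$ and $h$, and put
\[
s=\sigma_h(x)/A_h,\qquad\widehat s=\widehat\sigma_h(x)/A_h,\qquad\zeta=|\widehat f_h(x)-S_hf(x)|/A_h,\qquad\epsilon=\sqrt{\lambda_h/n}.
\]
Then $U_h/A_h=\epsilon(s+\epsilon)=:u$ and $\widehat U_h/A_h=\sqrt2\,\epsilon\widehat s+\frac43\epsilon^2$. Define
\[
\chi_h(x)=[\zeta-u]_++\big[|\widehat s^{\,2}-s^2|-u\big]_+,\qquad W=\sup_{h\in\bH}A_h\chi_h .
\]
Apply Lemma \ref{lem:dev} to the variables $M_h(Z_i-x)/A_h$ and to their squares. By \eqref{sigma}, $\int s^2\rd x\le CV_h$. Hence
\begin{equation}\label{W}
\bE_f\|W\|_p^p\le Cn^{1-p/2}\sum_{h\in\cH^d}V_hA_h^pe^{-\lambda_h/4}\le Cn^{-p/2}.
\end{equation}
For the last bound, put $H=\sum_j(1+m_j)|\ln h_j|$ and use $V_hA_h^p\le Ce^{pH}$ and $e^{-\lambda_h/4}\le n^{-1}e^{-2pH}$.

\step2 We claim that $\epsilon|\widehat s-s|\le2\epsilon^2+\chi_h$. This is clear if $|\widehat s-s|\le\epsilon$. Otherwise $\widehat s+s\ge s\vee\epsilon$, and it suffices to divide $|\widehat s^{\,2}-s^2|\le\epsilon(s+\epsilon)+\chi_h$ by $\widehat s+s$.

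The claim gives $\zeta\le u+\chi_h\le\epsilon\widehat s+3\epsilon^2+2\chi_h$ and $\widehat U_h/A_h\le5u+2\chi_h$. Thus, for all $h\in\bH$,
\[
|\widehat f_h-S_hf|\le(U_h+W)\wedge(4\widehat U_h+2W),\qquad\widehat U_h\le5U_h+2W .
\]
In particular $\widehat\cR_h\le B_hf+4W$, and so
\begin{equation}\label{J}
\widehat J_h\le B_hf+40U_h^*+20W .
\end{equation}

\step3 For any $h\in\bH$, insert $\widehat f_{h\vee\mathbf h}$ and use \eqref{rule}:
\[
|\widehat f_{\mathbf h}-\widehat f_h|\le\big(\widehat\cR_h+8\widehat U^*_{\mathbf h}\big)+\big(\widehat\cR_{\mathbf h}+8\widehat U_h^*\big)
=\widehat J_h+\widehat J_{\mathbf h}\le2\widehat J_h+n^{-1}e^{-|x|}.
\]
Also $|\widehat f_h-f|\le B_hf+U_h+W$. Taking the infimum over $h$, we get $|\widehat f_{\mathbf h}-f|\le81\Phi+41W+n^{-1}e^{-|x|}$. Now \eqref{W} completes the proof.\qed

\subsection{Proof of Proposition \ref{pr:var}}

Let $\eta\ge h$ and $N=V_\eta/V_h$. Then $\sum_j|\ln\eta_j|\le\ln n+\ln N$, so $\lambda_\eta\le CN^{1/2}\ln n$. Moreover $A_\eta\le A_h/N$, and hence $V_\eta A_\eta^2\le V_hA_h^2/N$. By \eqref{sigma}, and by \eqref{avg2} with $s=2$ and $s=\infty$,
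\[
[U_\eta]_t\le CN^{-1/4}\big\{F(h)(1\vee t)^{-1/2}+G(h)\big\}.
\]
Bound the supremum in $U^*_{yh}$ by a sum. The sum of $(V_h/V_\eta)^{1/4}$ over $\eta\in\cH^d$ with $\eta\ge yh$ is a product of geometric series, and is at most $Cy^{-d/4}$.\qed

\subsection{Proof of Proposition \ref{pr:bias}}\label{sec:bias}

\step1 Let $\cM\phi=\sup\{|S_\eta\phi|:\eta\in(\cH\cup\{0\})^d\}$. As $\cK_\ell$ is bounded with compact support, $|T_{j,a}\phi|$ is dominated a.e.\ by a fixed multiple of the maximal function of $\phi$ in the $j$th variable. Applying the Hardy--Littlewood theorem $d$ times, we see that $\cM$ is bounded on $\bL_s(\bR^d)$ for $s>1$. Since $B_h\phi\le2\cM\phi$, assertion (ii) follows from \eqref{avg2}.

\step2 For $\eta\le\eta'$ in $[0,\infty)^d$, changing one coordinate at a time gives
\begin{equation}\label{tele}
S_{\eta'}-S_\eta=\sum_{j:\ \eta_j<\eta_j'}S_{(\eta'_1,\ldots,\eta'_{j-1},0,\eta_{j+1},\ldots,\eta_d)}\big(D_{j,\eta_j'}-D_{j,\eta_j}\big).
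\end{equation}
With $\eta'=\bar h\vee\eta$ this shows that $B_h\phi\le\sum_j\sum_{a\in\cH,\,a\le\bar h_j}\cM D_{j,a}\phi$. Hence, for fixed $s_1,\ldots,s_d\in(1,\infty]$,
\begin{equation}\label{B}
[B_h\phi]_t\le C\sum_jt^{-1/s_j}\sum_{a\in\cH,\ a\le\bar h_j}\|D_{j,a}\phi\|_{s_j}.
\end{equation}
In setting (I) the value $s_j=1$ is also allowed. Indeed, there $B_h\phi\le\sum_{\eta\in\bH,\,\eta\le\bar h}|S_\eta\phi-\phi|$. Expand each term by \eqref{tele}, and use the uniform boundedness of the operators $S_\eta$ on every $\bL_s$ in place of $\cM$.

Take $1/s_j=\theta/r_j+1-\theta$, so that $s_j>1$ whenever $r_j>1$. Since $\|D_{j,a}f\|_1\le CR$, H\"older's inequality and Lemma \ref{lem:approx} give $\|D_{j,a}f\|_{s_j}\le C(L_ja^{\beta_j})^\theta$. The inner sums in \eqref{B} are geometric and $\bar h\le eh$. This proves (i).

\step3 For (iii), split $f=S_h^2f+(f-S_h^2f)$. We use Young's inequality in the form
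\begin{equation}\label{young}
\|S_\eta\phi\|_s\le CV_\eta^{1/s-1/r}\|\phi\|_r,\qquad1\le r\le s\le\infty .
\end{equation}
Together with Lemma \ref{lem:approx}, it gives $\|D_{j,a}S_h^2f\|_\infty\le CV_h^{-1/r_j}L_ja^{\beta_j}=Cv(a/h_j)^{\beta_j}$. So $[B_hS_h^2f]_t\le Cv$, by \eqref{B} with all $s_j=\infty$. In view of (ii) and the sublinearity of $B_h$, it remains to prove that
\begin{equation}\label{emb}
\|f-S_h^2f\|_q\le CvV_h^{1/q}.
\end{equation}

As $\tau(q)>0$, we have $\gamma=\beta(0)\tau(\infty)>-1/q$. The numbers $a_j=(\gamma+1/r_j)/\beta_j$ are therefore positive, with sum one. Let $h^{(k)}_j=2^{-ka_j}h_j$ and $P_k=S_{h^{(k)}}$ for $k\ge0$. Then
\[
V_{h^{(k)}}=2^{-k}V_h,\qquad L_j\big(h_j^{(k)}\big)^{\beta_j}=2^{-k\gamma}v\,(2^{-k}V_h)^{1/r_j}.
\]
By \eqref{tele} and Lemma \ref{lem:approx}, $(P_{k+1}-P_k)f=\sum_j\phi_j$ with $\|\phi_j\|_{r_j}\le C2^{-k\gamma}v(2^{-k}V_h)^{1/r_j}$. Apply $P_{k+1}+P_k$, and use \eqref{young} with $r=r_j$ and $s=q$:
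\[
\|(P_{k+1}^2-P_k^2)f\|_q\le C2^{-k(\gamma+1/q)}vV_h^{1/q}.
\]
These bounds are summable in $k$. Since $h^{(k)}\to0$, we also have $P_k^2f\to f$ in $\bL_1$, and \eqref{emb} follows.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:dev}}

We run Chernoff's argument with $\cosh-1$ in place of the exponential. This retains the factor $s^2$, which is what makes \eqref{W} integrable over $\bR^d$.

Let $\theta=\epsilon/(2s+2\epsilon)\le1/2$ and $Y=n\theta(\bar X-\bE X_1)$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $\bE e^{\pm Y}\le e^y$, where $y=n\theta^2s^2\le(ns^2)\wedge(\lambda/4)$. Thus
\[
\bE(\cosh Y-1)\le e^y-1\le ye^y\le ns^2e^{\lambda/4}.
\]
For $z\ge\lambda/2\ge1$ we have $(z-\lambda/2)^p\le Ce^{z-\lambda/2}\le Ce^{-\lambda/2}(\cosh z-1)$. Hence $\bE[|Y|-\lambda/2]_+^p\le Cns^2e^{-\lambda/4}$. Divide by $(n\theta)^p$, noting that $\lambda/(2n\theta)=\epsilon(s+\epsilon)$ and $1/(n\theta)=2s/\sqrt{n\lambda}+2/n\le4/\sqrt n$.\qed

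\subsection{Proof of Lemma \ref{lem:approx}}\label{sec:approx}

This estimate is classical. We include a proof whose constant does not depend on $k_j$, which may vary with $f$. The definition of $\cK_\ell$ gives
\[
D_{j,a}\phi=(-1)^{\ell+1}\int\cK(y)\,\Delta^\ell_{ay,j}\phi\rd y .
\]
This settles the case $k_j=\ell$. In every other case, the identity applied to monomials and Assumption \ref{ass:beta} show that the moments of $\cK_\ell$ of orders $1,\ldots,N-1$ vanish, where $N=\lfloor\beta_j\rfloor+1$.

Take $\varphi$ on $\bR$ such that $\check\varphi$ is smooth, real, even, supported in $\{3/2\le|\xi|\le4\}$, and $\sum_{i\in\bZ}\check\varphi^2(2^i\xi)=1$ for $\xi\ne0$. Let $\varphi_u=u^{-1}\varphi(\cdot/u)$, and let $\star_j$ denote convolution in the $j$th variable. On the support of $\check\varphi$ we have $|e^{i\xi}-1|\ge4/3$. So the functions $\check\varphi(\xi)(e^{i\xi}-1)^{-k}$ are bounded in $C^2$ uniformly in $k$, and their inverse Fourier transforms are bounded in $\bL_1(\bR)$. It follows that
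\[
\|\varphi_u\star_jf\|_{r_j}\le C\|\Delta_{u,j}^{k_j}f\|_{r_j}\le CL_ju^{\beta_j}.
\]
By Taylor's formula, $\|D_{j,a}\varphi_u\|_{\bL_1(\bR)}\le C\min\{1,(a/u)^N\}$. Finally, since $\check f$ is bounded,
\[
D_{j,a}f=\sum_{u\in2^\bZ}(D_{j,a}\varphi_u)\star_j\varphi_u\star_jf
\]
in the sense of distributions. The $\bL_{r_j}$-norms of the terms sum to at most $CL_ja^{\beta_j}$, because $0<\beta_j<N$.\qed

\subsection{Necessity of the proviso on $\beta_j=\ell$}\label{sec:example}

This example plays no part in the proofs above. Take $d=1$, $\alpha=0$, $\ell=\beta_1=1$, $r_1=p=4$, and a smooth $\cK\ge0$ with $\int y\cK(y)\rd y=1$. These parameters lie inside the dense zone, so without the proviso the risk would be $O((\ln n/n)^{1/3})$. We exhibit a fixed density for which it is at least of order $\varepsilon_n=n^{-1/3}\sqrt{\ln n}$.

Let $\Omega(x)=\sum_{k\ge1}2^{-k}\sin(2^kx)$ and $f=(2+\Omega)\phi$. Here $\phi\ge0$ is smooth, compactly supported, equal to a constant $c_0>0$ near $[0,2\pi]$, and normalized so that $\int f=1$. Splitting the series at $2^k|u|=1$ gives $|\Delta_{u,1}^2\Omega|\le C|u|$. So $f$ is a bounded density in $\bN_{4,1}(1,L)$ for some $L$. The same splitting gives, uniformly in $x\in[0,2\pi]$ and small $h$,
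\[
S_hf(x)-f(x)=c_0h\,\Sigma_h(x)+O(h),\qquad\Sigma_h(x)=\sum_{k\ge1:\ 2^kh\le1}\cos(2^kx).
\]
Choose $h_n\in\cH$ with $h_n\asymp n^{-1/3}$. By \citet{SZ}, $(2/m)^{1/2}\sum_{k=1}^m\cos(2^kx)$ is asymptotically standard normal when $x$ is uniform on $[0,2\pi]$. Hence, for $n$ large, the measure of
\[
E_n=\big\{x\in[0,2\pi]:\ \sqrt{\ln n}\le\Sigma_{h_n}(x)\le2\sqrt{\ln n}\big\}
\]
is bounded away from zero. For $h\le h_n$ we have $|\Sigma_h-\Sigma_{h_n}|\le1+\log_2(h_n/h)$, so $B_{h_n}f\le C\varepsilon_n$ on $E_n$. Proposition \ref{pr:var} with $t\to0$ gives $U^*_{h_n}\le C\varepsilon_n$ a.e.

Let $x$ be uniform on $E_n$ and independent of the data. By \eqref{W} and \eqref{J}, $\widehat J_{h_n}(x)\le C\varepsilon_n$ with probability tending to one. For each fixed $k\in\bZ$, the standard deviation of $\widehat f_{e^kh_n}(x)$ given $x$ is $O(n^{-1/3})=o(\varepsilon_n)$. Chebyshev's inequality, applied to $\widehat f$ and to $\widehat\sigma^2$, shows that with probability tending to one
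\[
\widehat f_{e^kh_n}(x)-f(x)\asymp e^k\varepsilon_n,\qquad\widehat U_{e^kh_n}(x)\asymp e^{-k/2}\varepsilon_n,
\]
with constants free of $k$.

Fix a large $k$. If $h\le e^{-k}h_n$, then $\widehat J_h\ge8\widehat U_{e^{-k}h_n}\ge ce^{k/2}\varepsilon_n$. If $h\ge e^kh_n$, then taking $\eta=h_n$ and $\eta=e^kh_n$ in $\widehat\cR_h$ gives
\[
2\widehat J_h\ge|\widehat f_{e^kh_n}-\widehat f_{h_n}|-16\widehat U^*_{h_n}\ge(ce^k-C)\varepsilon_n .
\]
Thus \eqref{rule} forces $e^{-k}h_n<\mathbf h(x)<e^kh_n$ with probability tending to one. At each of these finitely many bandwidths the error is at least $ce^{-k}\varepsilon_n$. Integrating over $E_n$ gives $\cR_n^{(4)}[\widehat f_{\mathbf h,\cH};f]\ge c'\varepsilon_n$ for $n$ large.\qed

\end{document}
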